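\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathpazo}
\usepackage[margin=1.1in]{geometry}
\newcommand{\RR}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\scal}[2]{\langle #1,#2\rangle}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title{Multi-marginal monotonicity\\ and Monge solutions for pairwise costs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
By a theorem of Gangbo and \'Swi\c{e}ch, the $N$-marginal transport problem with cost $\sum_{i<j}|x_i-x_j|^2$ has a unique solution, induced by a map, when the first marginal is absolutely continuous. We determine how far this extends when the exponent is changed or when interactions are removed. For $N\ge3$ and $p>1$, the theorem holds in all dimensions for the cost $\sum_{i<j}|x_i-x_j|^p$ if and only if $2-2/N\le p\le4$. For the quadratic cost summed over the edges of a graph, in dimension at least two, it holds if and only if the graph is distance-hereditary and the marginals assumed absolutely continuous form a connected dominating set containing the first one. This solves a classification problem of Pass and Vargas-Jim\'enez. Both proofs rest on the description of multi-marginal monotonicity by cuts of the index set and on Minty type arguments.
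\end{abstract}

\section{Introduction}

We work in the setting of multi-marginal optimal transport. Let $N\ge2$, $I=\{1,\ldots,N\}$ and $X=(\RR^d)^N$. Given Borel probability measures $\mu_1,\ldots,\mu_N$ on $\RR^d$, a \emph{plan} is a probability measure $\pi$ on $X$ with these marginals. It is \emph{optimal} for a cost $c:X\to\RR$ if it minimizes $\int c\,d\pi$.

\begin{definition}[Monge solution]
A Monge solution is an optimal plan of the form $(\Id,T_2,\ldots,T_N)_\#\mu_1$ with Borel mappings $T_i:\RR^d\to\RR^d$.
\end{definition}

We study costs in which pairs of points attract each other.
\begin{quote}
\emph{Throughout, $G=(I,E)$ is a simple graph, $p>1$, all marginals have finite moments of order $p$, and}
\[
c(x)=\sum_{\{i,j\}\in E}h(x_i-x_j),\qquad h(\xi)=\tfrac1p|\xi|^p.
\]
\end{quote}
Optimal plans then exist and have finite cost. Suppose that $G$ is complete and that $\mu_1$ is absolutely continuous. The optimal plan is unique and is a Monge solution if $N=2$, for every $p>1$ \cite{GM}, and if $p=2$, for every $N$. The latter is the theorem of Gangbo and \'Swi\c{e}ch \cite{GS}. Which costs share this property is a central question of the theory; see \cite{KP2,Pas3}. Sufficient conditions were found by Heinich \cite{Hei}, Carlier \cite{Car} and Pass \cite{Pas1}. They were unified by the twist on splitting sets of Kim and Pass \cite{KP1}, which was relaxed further in \cite{PV3}. These general conditions are hard to check, and we consider two basic families for which the outcome was not known.

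The first family keeps the complete graph and varies $p$. For $d=1$ it is governed by submodularity \cite{Car}. For $d\ge2$ and $N\ge3$, we know of no exponent $p\neq2$ for which the theorem had been proved. The barycentric cost $\min_b\sum_i|x_i-b|^p$ has Monge solutions for all $p>1$ \cite{BFR}, but it reduces to a pairwise cost only for $p=2$. The dimension of optimal plans for general costs is studied in \cite{Pas2,BF}; dimension alone does not decide whether a plan is a graph. For repulsive inverse powers, smooth marginals without Monge solutions were recently constructed in \cite{OAI}. We prove the following (Theorems~\ref{t:power} and~\ref{t:sharp}).
\begin{quote}
Let $G$ be complete and $N\ge3$. The Gangbo--\'Swi\c{e}ch theorem holds in every dimension if $2-2/N\le p\le4$. It fails for $p>4$ when $d\ge2$, and for $p<2-2/N$ when $d\ge N-1$.
\end{quote}

The second family keeps $p=2$ and varies $G$; equivalently, one maximizes the integral of $\sum_{\{i,j\}\in E}\scal{x_i}{x_j}$. Pass and Vargas-Jim\'enez treated cycles in \cite{PV1}. In \cite{PV2} they asked which graphs lead to unique Monge solutions. They found two large classes of such graphs, showed that further marginals may have to be absolutely continuous, and left the other graphs open. We give the full answer (Theorem~\ref{t:graph}).
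\begin{quote}
Let $p=2$, $d\ge2$ and $1\in R\subseteq I$. Absolute continuity of $\mu_i$ for $i\in R$ guarantees a unique optimal plan of Monge form if and only if $G$ is distance-hereditary and $R$ is a connected dominating set.
\end{quote}

Our starting point is due to Bartz, Bauschke, Phan and Wang \cite[Lemma~2.3 and Corollary~2.4]{BBPW}. For the Gangbo--\'Swi\c{e}ch cost they showed that $c$-monotonicity amounts to classical monotonicity across every cut $(K,I\setminus K)$. They deduced that a $c$-monotone set is parameterized, in the manner of Minty, by the sum mapping $S(x)=x_1+\cdots+x_N$. For $2\le p\le4$ we show that this parameterization survives. For $p<2$ we average the cuts with weights obtained from an inversion. For graphs we apply the sum mapping to one pair of twin vertices at a time. Nonnegative combinations of cuts were used earlier, in infinitesimal form, by Pass \cite{Pas2}.

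Section~\ref{s:cuts} sets up the cuts and two elementary tools. Section~\ref{s:power} treats power costs and Section~\ref{s:graph} treats graphs. Section~\ref{s:ex} contains the examples which show that the range of exponents is sharp, and a question that we leave open.

We close this section with notation and known facts. We write $i\sim j$ if $\{i,j\}\in E$, $G[C]$ for the subgraph induced on $C\subseteq I$, $P_i(x)=x_i$, and $\nabla_i$ for the gradient in $x_i$. The mapping $\nabla h(\xi)=|\xi|^{p-2}\xi$ is a bijection of $\RR^d$, and for $\xi\neq0$,
\begin{equation}\label{e:hess}
\nabla^2h(\xi)=|\xi|^{p-2}\big(\Id+(p-2)ee^{\mathsf T}\big),\qquad e=\xi/|\xi|.
\end{equation}

\begin{fact}[duality \cite{Kel,GS,Pas1}]\label{f:dual}
If all marginals are supported in a closed ball $B$, then there are Lipschitz functions $u_i:B\to\RR$ such that $\sum_iu_i(x_i)\le c(x)$ on $B^N$, with equality on the support of every optimal plan.
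\end{fact}

\begin{fact}[\cite{Sch,DL}]\label{f:sch}
Let $(q_i)_{i\in U}$ be finitely many points of a Euclidean space and let $0<\alpha\le1$. Then the numbers $|q_i-q_j|^\alpha$ are the mutual distances of points of a Euclidean space. Moreover, there are $t_K\ge0$ such that
\[
|q_i-q_j|^\alpha=\sum_{\varnothing\neq K\subsetneq U}t_K\,|1_K(i)-1_K(j)|\qquad(i,j\in U).
\]
\end{fact}

The last fact follows from compactness of the unit sphere.

\begin{fact}[Finsler's lemma]\label{f:fin}
Let $Q_0$ and $Q_1\ge0$ be quadratic forms on a finite-dimensional space. If $Q_0(t)>0$ whenever $t\neq0$ and $Q_1(t)=0$, then $Q_0+\lambda Q_1$ is positive definite for all large $\lambda$.
\end{fact}

\section{Multi-marginal $c$-monotonicity in terms of cuts}\label{s:cuts}

With a pair $x,y\in X$ we always associate
\[
z=y-x,\qquad U=\{i\in I\mid z_i\neq0\},
\]
the cross differences
\[
g_{ij}=h(x_i-y_j)+h(y_i-x_j)-h(x_i-x_j)-h(y_i-y_j)\qquad(i,j\in I),
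\]
and the \emph{cuts}
\[
\kappa(K)=\sum_{i\in K,\ j\notin K,\ i\sim j}g_{ij}\qquad(K\subseteq I).
\]
Note that $g_{ij}=0$ unless $i,j\in U$, and that $g_{ij}=\scal{z_i}{z_j}$ when $p=2$.

Let $x^K$ have coordinates $y_i$ for $i\in K$ and $x_i$ for $i\notin K$. With $t=1_K$, the quantity $h(x^K_i-x^K_j)$ is an affine function of $(t_i,t_j)$ minus $t_it_jg_{ij}$. Since $-2t_it_j=(t_i-t_j)^2-t_i-t_j$, there are numbers $\theta_i$, vanishing for $i\notin U$, such that
\begin{equation}\label{e:mix}
c(x^K)=c(x)+\sum_{i\in K}\theta_i+\tfrac12\kappa(K).
\end{equation}
In particular,
\begin{equation}\label{e:swap}
c(x^K)+c(x^{I\setminus K})-c(x)-c(y)=\kappa(K).
\end{equation}

\begin{definition}[$c$-monotone pair]
The pair $(x,y)$ is $c$-monotone if $\kappa(K)\ge0$ for all $K\subseteq I$. It is strictly $c$-monotone if $x\neq y$ and $\kappa(K)>0$ for all $\varnothing\neq K\subsetneq U$.
\end{definition}

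Strictly $c$-monotone pairs are $c$-monotone, because $\kappa(K)=\kappa(K\cap U)$ and $\kappa(U)=0$. Our first tool is a version of the duality argument of \cite{GS,KP1,PV3}.

\begin{lemma}\label{l:suff}
Let $1\in R\subseteq I$ and let $\mu_i$ be absolutely continuous for $i\in R$. Suppose that for every strictly $c$-monotone pair with $x_1=y_1$ there is $i\in R\setminus U$ such that $\nabla_ic(x)\neq\nabla_ic(y)$. Then the optimal plan is unique and is a Monge solution.
\end{lemma}

\begin{proof}
Suppose first that the marginals are supported in the interior of a ball $B$, and take $u_i$ from Fact~\ref{f:dual}. Let $\Gamma$ be the Borel set of interior points $x$ of $B^N$ such that $\sum_iu_i(x_i)=c(x)$ and $u_i$ is differentiable at $x_i$ for all $i\in R$. By Rademacher's theorem, $\Gamma$ carries every optimal plan. On $\Gamma$ we have $\nabla_ic(x)=\nabla u_i(x_i)$ for $i\in R$.

If $P_1$ is not injective on $\Gamma$, choose distinct $x,y\in\Gamma$ with $x_1=y_1$ and $|U|$ minimal. For $\varnothing\neq K\subsetneq U$, minimality gives $x^K\notin\Gamma$, so $c(x^K)>\sum_iu_i(x^K_i)$. The same holds for $x^{I\setminus K}$, and \eqref{e:swap} yields $\kappa(K)>0$. Also $\nabla_ic(x)=\nabla u_i(x_i)=\nabla_ic(y)$ for $i\in R\setminus U$, contrary to the hypothesis. Thus $\Gamma$ is the graph of a Borel mapping of $x_1$.

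Now let $\pi$ be optimal for general marginals. For each large ball $B$, the normalized restriction of $\pi$ to $B^N$ is optimal for its own marginals, and these are absolutely continuous for $i\in R$. So it is a Monge solution. Letting $B$ increase to $\RR^d$, we see that the conditional law of $\pi$ given $x_1$ is almost surely a Dirac mass. Finally, the average of two optimal plans is optimal, hence a Monge solution, which forces the two plans to agree.
\end{proof}

The second tool uses the convexity and translation invariance of our costs to produce explicit examples.

\begin{lemma}\label{l:trans}
Let $G$ be connected. Let $(x,y)$ be strictly $c$-monotone, with $x_1=y_1$ and $\nabla_ic(x)=\nabla_ic(y)$ for all $i\notin U$. If the probability measure $\nu$ is supported in a sufficiently small closed ball $B$ about $0$, then the marginals $\mu_i=\nu*\frac12(\delta_{x_i}+\delta_{y_i})$ admit no Monge solution.
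\end{lemma}

\begin{proof}
Take $B$ so small that $x_i+B$ and $y_i+B$ are disjoint for $i\in U$. For $t\in B$ set
\[
u_i(x_i+t)=\scal{\nabla_ic(x)}{t},\qquad u_i(y_i+t)=\theta_i+\scal{\nabla_ic(y)}{t}.
\]
The two formulas agree for $i\notin U$. Every plan is carried by the union of the boxes $x^K+B^N$, $K\subseteq U$. On this union let $f(\xi)=c(\xi)-c(x)-\sum_iu_i(\xi_i)$.

For $\varnothing\neq K\subsetneq U$, \eqref{e:mix} gives $f(x^K)>0$, so $f>0$ on the corresponding box if $B$ is small. On $x+B^N$ and on $y+B^N$, the function $f$ is $c$ minus its tangent at the center. Since $h$ is strictly convex and $G$ is connected, it follows that $f\ge0$ everywhere, with zero set
\[
Z=\{x+(t,\ldots,t)\mid t\in B\}\cup\{y+(t,\ldots,t)\mid t\in B\}.
\]
Putting $\nu/2$ on each of the two parts gives a plan. Hence every optimal plan is carried by $Z$. As $P_k$ is injective on $Z$ for $k\in U$, there is no other optimal plan. Its conditional laws given the first coordinate have two atoms.
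\end{proof}

\section{Monge solutions for power costs via Minty type inequalities}\label{s:power}

In this section $G$ is complete. The first proposition shows, in particular, that $S$ separates the points of a $c$-monotone pair when $2\le p\le4$. This extends \cite[Corollary~2.4]{BBPW}. The proof uses the classical conditional positive definiteness of $|\xi|^p$ in this range; see \cite{Mic,Lop}.

\begin{proposition}[Minty type inequality]\label{p:minty}
Let $2\le p\le4$ and let $(x,y)$ be $c$-monotone. Then for every $b\in\RR^d$,
\begin{equation}\label{e:minty}
\sum_{i\in I}h(y_i-x_i)\le\Big\langle S(y)-S(x),\ \sum_{i\in I}\big(\nabla h(y_i-b)-\nabla h(x_i-b)\big)\Big\rangle.
\end{equation}
\end{proposition}

\begin{proof}
After a common translation, $b=0$. The signed measure $\sigma=\sum_i(\delta_{y_i}-\delta_{x_i})$ has mass zero and first moment $m=S(y)-S(x)$. For $f\in C^1(\RR^d)$ set
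\[
J(f)=\iint f(\xi-\eta)\,d\sigma(\xi)\,d\sigma(\eta)+2\Big\langle m,\int\nabla f\,d\sigma\Big\rangle.
\]
For $\omega\in\RR^d$ let $f_\omega(\xi)=\cos\scal\omega\xi-1+\frac12\scal\omega\xi^2\ge0$. Write $\alpha=\int\cos\scal\omega\xi\,d\sigma$, $\beta=\int\sin\scal\omega\xi\,d\sigma$ and $\gamma=\scal\omega m$. Then
\[
J(f_\omega)=\alpha^2+\beta^2-\gamma^2+2\gamma(\gamma-\beta)=\alpha^2+(\beta-\gamma)^2\ge0.
\]
Locally uniformly in $\xi$, both $f_\omega(\xi)$ and $\nabla f_\omega(\xi)$ are $O(\min\{|\omega|^4,|\omega|^2\})$. So for $2<p<4$ the integral $\int f_\omega(\xi)|\omega|^{-d-p}d\omega$ converges and may be differentiated under the integral sign. By rotation invariance and scaling, it is a positive multiple of $h(\xi)$. Thus $J(h)\ge0$. For fixed $\sigma$, this passes to the limits $p=2$ and $p=4$. It remains to observe that
\[
\iint h(\xi-\eta)\,d\sigma\,d\sigma=-\sum_{i,j\in I}g_{ij}=-2\sum_ih(z_i)-\sum_i\kappa(\{i\})\le-2\sum_ih(z_i).\qedhere
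\]
\end{proof}

We turn to $1<p<2$, and set
\[
\eps=2-p,\qquad\psi(v,w)=\big(1-\tfrac\eps2\big)\scal vw+\tfrac\eps2|v|\,|w|.
\]
The function $\psi$ is positively homogeneous in each variable. The next inequality replaces the identity $g_{ij}=\scal{z_i}{z_j}$ of the quadratic case.

\begin{lemma}[four-point inequality]\label{l:four}
Let $1<p<2$, let $x_i,y_i,x_j,y_j\in\RR^d$ be not all equal, and set
\[
D_{ij}=\tfrac14\big(|x_i-y_j|+|y_i-x_j|+|x_i-x_j|+|y_i-y_j|\big).
\]
Then $g_{ij}\le D_{ij}^{-\eps}\,\psi(z_i,z_j)$.
\end{lemma}

\begin{proof}
We may assume that $z_i,z_j\neq0$. We abbreviate $g=g_{ij}$, $D=D_{ij}$ and $\psi=\psi(z_i,z_j)$.

\emph{Case 1: $\psi\le0$.} Let $\xi(s,t)=x_i+sz_i-x_j-tz_j$ on $[0,1]^2$. Since $\eps<1$, the mapping $\nabla h$ is absolutely continuous on segments and $|\xi|^{-\eps}$ is integrable. Hence
\begin{equation}\label{e:gint}
g=\int_0^1\!\!\int_0^1\scal{z_i}{\nabla^2h(\xi(s,t))z_j}\,ds\,dt.
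\end{equation}
In \eqref{e:hess} we have $\Id-\eps ee^{\mathsf T}=(1-\frac\eps2)\Id+\frac\eps2(\Id-2ee^{\mathsf T})$, and $\Id-2ee^{\mathsf T}$ is a reflection. Therefore $g\le\psi\iint|\xi|^{-\eps}$. Convexity of the norm gives $\iint|\xi|\le D$, so $\iint|\xi|^{-\eps}\ge D^{-\eps}$ by Jensen's inequality. As $\psi\le0$, the claim follows.

\emph{Case 2: $\psi>0$.} Let $a_1=|x_i-y_j|$, $a_2=|y_i-x_j|$, $b_1=|x_i-x_j|$, $b_2=|y_i-y_j|$, and
\[
(u_1,v_1)=\tfrac14\big((a_1+a_2)^2,(a_1-a_2)^2\big),\qquad(u_0,v_0)=\tfrac14\big((b_1+b_2)^2,(b_1-b_2)^2\big).
\]
The increments $\dot u=u_1-u_0$ and $\dot v=v_1-v_0$ satisfy
\[
\dot u+\dot v=\scal{z_i}{z_j},\qquad\dot u-\dot v=a_1a_2-b_1b_2.
\]
Both numbers have modulus at most $|z_i||z_j|$, the second by Ptolemy's inequality. Thus $|\dot u|+|\dot v|\le|z_i||z_j|$, and consequently
\begin{equation}\label{e:lin}
\lambda\dot u+\lambda'\dot v\le\big(1-\tfrac\eps2\big)(\dot u+\dot v)+\tfrac\eps2(|\dot u|+|\dot v|)\le\psi\qquad\text{for all }\lambda,\lambda'\in[1-\eps,1].
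\end{equation}

For $0\le v\le u$ put $\alpha=\sqrt u+\sqrt v$, $\beta=\sqrt u-\sqrt v$ and $\Phi(u,v)=(\alpha^p+\beta^p)/p$. Then $g=\Phi(u_1,v_1)-\Phi(u_0,v_0)$. For $0<v<u$ we have
\[
(1-\eps)u^{-\eps/2}\le\partial_v\Phi=\frac{\alpha^{p-1}-\beta^{p-1}}{\alpha-\beta}\le\frac{\alpha^{p-1}+\beta^{p-1}}{\alpha+\beta}=\partial_u\Phi\le u^{-\eps/2}.
\]
Indeed, the first quotient is the mean of the convex function $(1-\eps)t^{-\eps}$ over $[\beta,\alpha]$. The middle inequality reduces to $\alpha^{-\eps}\le\beta^{-\eps}$, and the last one is the concavity of $t^{p-1}$.

We integrate along the segment $(u_t,v_t)$ from $(u_0,v_0)$ to $(u_1,v_1)$. If it meets the boundary of the domain, we first shift it by $(2\eta,\eta)$ and then let $\eta\downarrow0$. By \eqref{e:lin} and Jensen's inequality,
\[
g\le\psi\int_0^1u_t^{-\eps/2}dt\le\psi\Big(\int_0^1u_t^{-1/2}dt\Big)^\eps=\psi\Big(\frac2{\sqrt{u_0}+\sqrt{u_1}}\Big)^\eps=\psi D^{-\eps}.\qedhere
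\]
\end{proof}

\begin{proposition}\label{p:small}
Let $N\ge3$ and $2-2/N\le p<2$. If $(x,y)$ is strictly $c$-monotone and $x_1=y_1$, then $\nabla_1c(x)\neq\nabla_1c(y)$.
\end{proposition}

\begin{proof}
Suppose that $\nabla_1c(x)=\nabla_1c(y)$. Since $\nabla h$ is injective, $|U|\ge2$. Let $V=U\cup\{1\}$ and $n=|V|\le N$. The numbers $D_{ij}$ are positive for distinct $i,j\in V$. For distinct $i,j\in U$ set
\[
\delta_{ij}=\Big(\frac{D_{ij}}{D_{1i}D_{1j}}\Big)^\eps,\qquad w_j=D_{1j}^{-\eps}z_j,\qquad\text{and let}\quad w_1=-\sum_{j\in U}w_j.
\]
We estimate $\Sigma=\sum_{i<j\text{ in }U}\delta_{ij}g_{ij}$ in two ways.

Lemma~\ref{l:four} gives $\delta_{ij}g_{ij}\le\psi(w_i,w_j)$. Apply the same lemma to the points $x_1,\,x_1+tw_1,\,x_j,\,y_j$, divide by $t$ and let $t\downarrow0$. This gives
\[
\scal{w_1}{\nabla h(x_1-x_j)-\nabla h(x_1-y_j)}\le\psi(w_1,w_j)\qquad(j\in U).
\]
The left-hand sides add up to $\scal{w_1}{\nabla_1c(x)-\nabla_1c(y)}=0$. Using $\sum_{i\in V}w_i=0$, we obtain
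\begin{align*}
\Sigma\le\sum_{i<j\text{ in }V}\psi(w_i,w_j)&\le\sum_{i<j\text{ in }V}\Big[\big(1-\tfrac\eps2\big)\scal{w_i}{w_j}+\tfrac\eps4\big(|w_i|^2+|w_j|^2\big)\Big]\\
&=\frac{\eps n-2}4\sum_{i\in V}|w_i|^2\le0.
\end{align*}

We now show that $\Sigma>0$. If $|U|=2$, then $\Sigma$ is a positive multiple of a positive cut. Otherwise $N\ge4$, so $2\eps\le1$. By Fact~\ref{f:sch} there is a mapping $\phi$ from the set of all $x_i$ and $y_i$ into a Euclidean space with $|\phi(\xi)-\phi(\eta)|^2=|\xi-\eta|$. With $(e_i)$ the standard basis of $\RR^N$, set
\[
q_i=\Big(\tfrac12\big(\phi(x_i)+\phi(y_i)\big),\ \tfrac12|\phi(x_i)-\phi(y_i)|\,e_i\Big).
\]
The parallelogram law gives $|q_i-q_j|^2=D_{ij}$ for $i\neq j$. For $i\in U$ let $q_i'=(q_i-q_1)/|q_i-q_1|^2$ be the image of $q_i$ under inversion about $q_1$. Then $|q_i'-q_j'|^2=D_{ij}/(D_{1i}D_{1j})$, that is, $\delta_{ij}=|q_i'-q_j'|^{2\eps}$. Fact~\ref{f:sch} now provides numbers $t_K\ge0$, not all zero, such that
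\[
\Sigma=\sum_{\varnothing\neq K\subsetneq U}t_K\,\kappa(K)>0.
\]
This is a contradiction.
\end{proof}

\begin{theorem}[Monge solutions for power costs]\label{t:power}
Let $G$ be complete, $N\ge3$, $d\ge1$ and $2-2/N\le p\le4$. If $\mu_1$ is absolutely continuous, then the optimal plan is unique and is a Monge solution.
\end{theorem}

\begin{proof}
We verify the hypothesis of Lemma~\ref{l:suff} for $R=\{1\}$. For $p<2$ it is Proposition~\ref{p:small}. For $p\ge2$, take $b=x_1=y_1$ in \eqref{e:minty}. The right-hand side becomes $\scal{S(y)-S(x)}{\nabla_1c(x)-\nabla_1c(y)}$, and the left-hand side is positive when $x\neq y$.
\end{proof}

\section{Monge solutions, uniqueness and distance-hereditary graphs}\label{s:graph}

In this section $p=2$, so the cuts depend only on $z$. We call $U$ the \emph{support} of $z$, and we call $z$ \emph{strict} if $(0,z)$ is strictly $c$-monotone. The role of $S$ is taken by the partial sums
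\[
S_i(z)=\sum_{j\sim i}z_j,\qquad\text{which satisfy}\qquad S_i(z)=\nabla_ic(x)-\nabla_ic(y)\quad\text{for }i\notin U.
\]

\begin{definition}
A graph is distance-hereditary if it is connected and distances in each connected induced subgraph agree with those in the whole graph. A set $R\subseteq I$ is a connected dominating set if $G[R]$ is connected and every vertex outside $R$ has a neighbor in $R$. A vertex is pendant if it has exactly one neighbor. Two vertices are twins if every other vertex is adjacent to both or to neither.
\end{definition}

\begin{fact}[\cite{BM,CLS}]\label{f:dh}\
\begin{enumerate}
\item A distance-hereditary graph with at least two vertices has a pendant vertex or a pair of twins.
\item If $G$ is connected and $v$ is pendant or has a twin, then $G-v$ is connected, and it is distance-hereditary if and only if $G$ is.
\item A graph with at least two vertices and no induced path on four vertices has a pair of twins.
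\end{enumerate}
\end{fact}

\begin{lemma}\label{l:dh}
Let $G$ be distance-hereditary, let $z$ be strict, and let $v\notin U$ have a neighbor in $U$. Then $S_v(z)\neq0$.
\end{lemma}

\begin{proof}
Strictness implies that $G[U]$ is connected. So $G[U\cup\{v\}]$ is distance-hereditary, and we may assume that it is all of $G$. We use induction on $|U|$. The claim is clear if $v$ is pendant, which includes the case $|U|=1$. Otherwise Fact~\ref{f:dh}(i) leaves three cases.

If $v$ has a twin $u\in U$, then $\scal{z_u}{S_v(z)}$ equals $\kappa(\{u\})$ or $\kappa(\{u\})+|z_u|^2$. Both are positive.

If $u\in U$ is pendant, then its neighbor $u'$ lies in $U$, and we delete $u$.

If $u,u'\in U$ are twins, we delete $u$ and replace $z_{u'}$ by $z_u+z_{u'}$. This sum is nonzero, because $\kappa(\{u,u'\})>0$ if $|U|>2$, and $\scal{z_u}{z_{u'}}>0$ if $|U|=2$.

In the last two cases, the new cuts are the old cuts which keep $u$ and $u'$ together. So the new vector is strict. Since $S_v$ is unchanged, the induction hypothesis applies.
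\end{proof}

For the converse we use the quadratic form
\[
L_z(t)=\sum_{\{i,j\}\in E}\scal{z_i}{z_j}(t_i-t_j)^2\qquad(t\in\RR^I),
\]
which depends only on $t|_U$ modulo constants. We call $z\neq0$ \emph{positive} if $L_z(t)>0$ whenever $t|_U$ is not constant. Since $L_z(1_K)=\kappa(K)$, positive vectors are strict.

\begin{lemma}\label{l:notdh}
Let $G$ be connected and not distance-hereditary, and let $r\in I$. Then there is a positive $z\in(\RR^2)^I$ with $z_r=0$ and $S_i(z)=0$ for all $i\notin U$.
\end{lemma}

\begin{proof}
We use induction on the number of vertices. Note that any $z$ as in the statement has $|U|\ge2$, because $G$ is connected.

\emph{Step 1: pendant vertices and twins.} Let $v$ be pendant with neighbor $u$. By Fact~\ref{f:dh}(ii), the induction hypothesis applies to $G-v$; if $v=r$, we use $u$ in place of $r$. Extending the resulting vector by $z_v=z_u$ proves the claim.

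Let $u,v$ be twins, labeled so that $v\neq r$, and let $z'$ be the vector obtained for $G-v$. Set $z_u=z_v=z'_u/2$ and keep the other coordinates. The partial sums outside the support still vanish. Moreover, $L_z(t)\ge\frac12(L_{z'}(t')+L_{z'}(t''))$, where $t'$ and $t''$ take the values $t_u$ and $t_v$, respectively, at $u$, and agree with $t$ elsewhere. As the support of $z'$ has at least two elements, $z$ is positive.

From now on, $G$ has neither pendant vertices nor twins.

\emph{Step 2: a first vector.} Call $C\subseteq I\setminus\{r\}$ a \emph{branch} if $G[C]$ is connected and there is a nonempty $F\subseteq C$ such that the set of neighbors in $C$ of each vertex outside $C$ is $F$ or $\varnothing$. Each component of $G-r$ is a branch with at least two vertices. Fix a smallest branch $C$ with at least two vertices, and its set $F$. We construct $z$ such that
\begin{equation}\label{e:seed}
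z\text{ is positive},\qquad U\subseteq C,\qquad U\cap F\neq\varnothing,\qquad\sum_{i\in F}z_i=0.
\end{equation}
Unspecified coordinates are zero, and $\lambda$ is large.

(a) Suppose that two vertices $a,b\in F$ have distinct nonempty sets of neighbors $N_a,N_b$ in some component $C'$ of $G[C\setminus F]$. The indicators of these sets are linearly independent. So there are reals $s_j$, $j\in C'$, with $\sum_{N_a}s_j=3$ and $\sum_{N_b}s_j=-3$. Set
\[
z_a=(0,1),\qquad z_b=(0,-1),\qquad z_j=(\sqrt\lambda,s_j)\quad(j\in C').
\]
Then $L_z=Q_0+\lambda Q_1$, where $Q_1\ge0$ vanishes exactly when $t$ has a constant value $\tau$ on $C'$. For such $t$,
\[
Q_0(t)\ge3(t_a-\tau)^2+3(t_b-\tau)^2-(t_a-t_b)^2\ge(t_a-\tau)^2+(t_b-\tau)^2.
\]
Fact~\ref{f:fin}, applied modulo constants, gives \eqref{e:seed}.

(b) Suppose that $G[F]$ has an induced path on four vertices. Assign to them, in order, the vectors $(-2,5)$, $(2,1)$, $(2,-1)$, $(-2,-5)$. Their sum is zero and the consecutive inner products are $1,3,1$, so \eqref{e:seed} holds.

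(c) Suppose that neither (a) nor (b) applies. Each component of $G[C\setminus F]$ is then a branch, hence a single vertex. Thus all neighbors of a vertex of $C\setminus F$ lie in $F$. Also $C\neq F$, since otherwise the twins of $G[F]$ given by Fact~\ref{f:dh}(iii) would be twins of $G$.

Choose $v\in C\setminus F$ of least degree, and let $N_v\subseteq F$ be its set of neighbors. Since $|N_v|\ge2$, the graph $G[N_v]$ has twins $a,b$. They are not twins of $G$. So, after relabeling, some vertex $e\notin N_v$ is adjacent to $b$ and not to $a$. Necessarily $e\in C\setminus\{v\}$. Set
\[
z_a=(-2,1),\qquad z_b=(1,0),\qquad z_v=\lambda(1,3),
\]
so that $\scal{z_v}{z_a}=\scal{z_v}{z_b}=\lambda$.

If $e\in F$, set $z_e=(1,-1)$. Then
\[
L_z(t)\ge\lambda(t_v-t_a)^2+\lambda(t_v-t_b)^2+(t_b-t_e)^2-2(t_a-t_b)^2,
\]
and \eqref{e:seed} holds. If $e\notin F$, then by the choice of $v$ it has a neighbor $f\in F\setminus N_v$. Set $z_f=(1,-1)$ and $z_e=\lambda(1,0)$. The edges of the path $a,v,b,e,f$ have coefficient $\lambda$ in $L_z$. All other edges of $G[U]$ join two of $a,b,f$, and their coefficients do not depend on $\lambda$. Again \eqref{e:seed} holds.

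\emph{Step 3: enlarging the support.} Choose $z$ satisfying \eqref{e:seed} with $|U|$ maximal. Then $z_r=0$, and $S_i(z)=0$ for $i\notin C$. Suppose that $\zeta=S_w(z)\neq0$ for some $w\in C\setminus U$. Fix $k\in U\cap F$. For small $\eta>0$, put $z_w=\eta\zeta$ and, if $w\in F$, subtract $\eta\zeta$ from $z_k$. Normalize $t_k=0$. In the variables $(t|_{U\setminus\{k\}},t_w)$, the new form has the matrix
\[
\begin{pmatrix}M+O(\eta)&O(\eta)\\O(\eta)&\eta|\zeta|^2+O(\eta^2)\end{pmatrix}
\]
with $M$ positive definite. Its Schur complement is $\eta|\zeta|^2+O(\eta^2)>0$. So the new vector satisfies \eqref{e:seed} and has larger support, a contradiction.
\end{proof}

\begin{theorem}[classification of graph costs]\label{t:graph}
Let $p=2$, $d\ge2$ and $1\in R\subseteq I$. Call the marginals admissible if $\mu_i$ is absolutely continuous for each $i\in R$. The following are equivalent:
\begin{enumerate}
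\item $G$ is distance-hereditary and $R$ is a connected dominating set;
\item for all admissible marginals, every optimal plan is a Monge solution;
\item for all admissible marginals, the optimal plan is unique.
\end{enumerate}
Moreover, if $G$ is connected and not distance-hereditary, then
\begin{enumerate}
\item[\textup{(A)}] there are marginals with $C_c^\infty$ densities which admit no Monge solution;
\item[\textup{(B)}] there are nondegenerate Gaussian marginals with infinitely many optimal plans.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) $\Rightarrow$ (ii) and (iii): Let $z$ be strict with $z_1=0$. Some $v\in R\setminus U$ has a neighbor in $U$. Indeed, if $U$ meets $R$, follow a path in $G[R]$ from $U$ to $1$; otherwise use domination. Lemma~\ref{l:dh} gives $S_v(z)\neq0$, so Lemma~\ref{l:suff} applies.

(A): Take $z$ from Lemma~\ref{l:notdh} with $r=1$, and regard $\RR^2$ as a subspace of $\RR^d$. Apply Lemma~\ref{l:trans} to the pair $(0,z)$ and a smooth $\nu$.

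(B): Keep this $z$. For a tuple $M=(M_i)$ of symmetric $d\times d$ matrices, let
\[
Q_M(x)=\sum_i\scal{x_i}{M_ix_i}-2\sum_{\{i,j\}\in E}\scal{x_i}{x_j}.
\]
The difference $Q_M-2c$ is a sum of functions of one variable. Hence, if $Q_M\ge0$, every plan carried by $\{Q_M=0\}$ is optimal.

Since $S_i(z)=0$ whenever $z_i=0$, we can choose $M$ with $M_iz_i=S_i(z)$ for all $i$. Then $z$ lies in the kernel of the matrix of $Q_M$, and $Q_M((t_iz_i)_i)=L_z(t)$. Add to each $M_i$ a large multiple of the orthogonal projection onto $z_i^\perp$. By Fact~\ref{f:fin}, applied on $X/\RR z$, we obtain
\[
Q_M\ge0\qquad\text{and}\qquad Q_M(z)=0.
\]
The tuples with these two properties form a closed set and consist of positive semidefinite matrices. So one of them minimizes $\sum_i\operatorname{tr}M_i$. For this tuple, consider the subspace $\Lambda=\{Q_M=0\}$.

If a vector $e\neq0$ were orthogonal to $P_i(\Lambda)$, then $\eta\scal{x_i}e^2\le Q_M(x)$ on $X$ for some $\eta>0$, and we could replace $M_i$ by $M_i-\eta ee^{\mathsf T}$. Therefore $P_i(\Lambda)=\RR^d$ for every $i$. Thus the standard Gaussian measure on $\Lambda$ is an optimal plan with nondegenerate Gaussian marginals.

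As $0\neq z\in\Lambda\cap\ker P_1$, we have $\dim\Lambda>d$. So there are nonzero $k_i\in\Lambda\cap\ker P_i$ for all $i$. For nonzero $\phi\in C_c^\infty(\Lambda)$, the function $\partial_{k_1}\cdots\partial_{k_N}\phi$ is nonzero and all its marginals vanish. Adding small multiples of it to the Gaussian density gives infinitely many optimal plans.

(ii) or (iii) $\Rightarrow$ (i): Suppose that $R$ is not a connected dominating set. Then there is a nonempty $W\subseteq I\setminus\{1\}$ with no edge to $R\setminus W$, namely a component of $G[R]$ or an undominated vertex. Let $\xi,\xi'$ be standard Gaussian vectors with any joint law. Put $x_i=\xi$ on $W$, $x_i=\xi'$ on $R\setminus W$, and $x_i=0$ elsewhere. Each edge joins two equal variables or has a constant endpoint, so the law of $x$ minimizes every term of the cost. Taking $\xi,\xi'$ independent violates (ii), and comparing with $\xi=\xi'$ violates (iii). Hence $R$ is a connected dominating set. In particular $G$ is connected, and (A) or (B) shows that it is distance-hereditary.
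\end{proof}

\section{Examples, sharpness and remarks}\label{s:ex}

We return to the complete graph and show that neither bound in Theorem~\ref{t:power} can be improved. Both bounds come from regular simplices. For distinct points $x_i$ we write $H_{ij}=\nabla^2h(x_i-x_j)$.

\begin{lemma}\label{l:inf}
Let $G$ be complete and $3\le n\le N$. Suppose that distinct points $x_1,\ldots,x_n$ and vectors $v_2,\ldots,v_n$ in $\RR^d$ satisfy
\begin{equation}\label{e:inf}
\sum_{j=2}^nH_{1j}v_j=0\qquad\text{and}\qquad\scal{v_i}{H_{ij}v_j}>0\quad(2\le i<j\le n).
\end{equation}
Then there are $N$ marginals with $C_c^\infty$ densities which admit no Monge solution.
\end{lemma}

\begin{proof}
If $n<N$, choose a new point $x_{n+1}$ close to $x_n$, set $v_{n+1}=\frac12H_{1,n+1}^{-1}H_{1n}v_n$, and then halve $v_n$. The equation in \eqref{e:inf} is preserved. The inequalities for the pairs $(i,n+1)$ with $i<n$ hold by continuity. The one for $(n,n+1)$ holds because both vectors tend to the same nonzero limit as $x_{n+1}\to x_n$, while by \eqref{e:hess} the eigenvalues of $|x_n-x_{n+1}|^{2-p}H_{n,n+1}$ belong to $\{1,p-1\}$. We may therefore assume that $n=N$.

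For small $t>0$ set $y_1=x_1$ and
\[
y_j=x_1+(\nabla h)^{-1}\big(\nabla h(x_j-x_1)+tH_{1j}v_j\big)=x_j+tv_j+o(t)\qquad(j\ge2).
\]
Then $\nabla_1c(y)=\nabla_1c(x)$ and $U=I\setminus\{1\}$. Formula \eqref{e:gint}, valid here since $h$ is smooth away from $0$, gives $g_{ij}=t^2\scal{v_i}{H_{ij}v_j}+o(t^2)>0$ for distinct $i,j\in U$. Now apply Lemma~\ref{l:trans} with a smooth $\nu$.
\end{proof}

\begin{example}[the bound $4$]\label{x:four}
In $\RR^2$ let $x_1=0$, $x_2=\frac12(\sqrt3,1)$ and $x_3=\frac12(\sqrt3,-1)$, and set
\[
v_2=\big(p+2,\,-\sqrt3(p-2)\big),\qquad v_3=\big(-(p+2),\,-\sqrt3(p-2)\big).
\]
By \eqref{e:hess}, $H_{12}v_2=(4p-4,0)=-H_{13}v_3$ and $H_{23}=\operatorname{diag}(1,p-1)$. Hence
\[
\scal{v_2}{H_{23}v_3}=3(p-1)(p-2)^2-(p+2)^2=(p-4)(3p^2-4p+4),
\]
and \eqref{e:inf} holds for every $p>4$.
\end{example}

\begin{example}[the bound $2-2/n$]\label{x:simplex}
Let $n\ge3$, $d\ge n-1$ and $2/n<\eps=2-p<1$. Let $x_1=0,x_2,\ldots,x_n$ be the vertices of a regular simplex with unit edges, and let $s=\sum_jx_j$. Then $\scal s{x_j}=n/2$ for $j\ge2$, and $|s|^2=n(n-1)/2$. Set
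\[
v_j=x_j-\beta s,\qquad\beta=\frac{1-\eps}{n-1-\eps n/2}.
\]
By \eqref{e:hess},
\[
\sum_{j=2}^nH_{1j}v_j=\big(1-(n-1)\beta-\eps(1-\beta n/2)\big)s=0,
\]
and for $2\le i<j\le n$,
\[
\scal{v_i}{H_{ij}v_j}=\frac12-n\beta+\frac{n(n-1)}2\beta^2+\frac\eps4.
\]
The right-hand side is decreasing in $\beta$ on $[0,1/n]$ and equals $\frac\eps4-\frac1{2n}>0$ at $\beta=1/n$. Since $\eps>2/n$ implies $0<\beta<1/n$, condition \eqref{e:inf} holds.
\end{example}

\begin{theorem}[the sharp range of exponents]\label{t:sharp}
Let $G$ be complete, $N\ge3$, $d\ge2$ and $p>1$. Assume that $d\ge N-1$ or that $p\ge2$. The following are equivalent:
\begin{enumerate}
\item $2-2/N\le p\le4$;
\item whenever $\mu_1$ is absolutely continuous, the optimal plan is unique and is a Monge solution;
\item whenever all marginals have $C_c^\infty$ densities, a Monge solution exists.
\end{enumerate}
In particular, \textup{(ii)} holds for all $N$ and all $d$ exactly when $2\le p\le4$.
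\end{theorem}

\begin{proof}
(i) $\Rightarrow$ (ii) is Theorem~\ref{t:power}, and (ii) $\Rightarrow$ (iii) is clear. If (i) fails, apply Lemma~\ref{l:inf} to Example~\ref{x:four} when $p>4$, and to Example~\ref{x:simplex} with $n=N$ when $p<2-2/N$.
\end{proof}

\begin{example}[graph costs]
Let $p=2$ and $d\ge2$. Trees and connected complete multipartite graphs are distance-hereditary, and a cycle is so only if its length is at most four. Theorem~\ref{t:graph} thus recovers the threshold for cycles found in \cite{PV1}.

If only $\mu_1$ is assumed absolutely continuous, the theorem requires that the vertex $1$ be adjacent to all others. Such a graph is distance-hereditary exactly when it has no induced path on four vertices. For instance, for a fan, which is a path on at least four vertices together with a vertex adjacent to all of them, both uniqueness and the existence of Monge solutions can fail for smooth marginals.

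The hypothesis $d\ge2$ is needed. On the line, connected domination alone suffices; it appears as a path condition in \cite[Proposition~4.1]{PV3}.
\end{example}

\begin{remark}
Theorem~\ref{t:sharp} covers all dimensions $d\ge2$ when $N=3$ or $p\ge2$. For $2\le d<N-1$, Example~\ref{x:simplex} with $n=d+1$ still excludes $p<2-2/(d+1)$. In these dimensions we have not decided the exponents
\[
2-\frac2{d+1}\le p<2-\frac2N.
\]
\end{remark}

\end{document}
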